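\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\mb}{\mathbf}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{\bf The $r$-Airy Kernel for Hermitian Matrices with a Small-Rank External Source: A short proof and a corrected error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
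An external source of rank $r$ can detach $r$ eigenvalues from the spectrum of an $n\times n$ random Hermitian matrix. Bertola, Buckingham, Lee, and Pierce showed that the transition is governed by the $r$-Airy kernel for regular analytic potentials and $r=\OO(n^\gamma)$, $\gamma<1/12$. We give a short proof for the same potentials and ranks. It replaces their $3\times3$ Riemann-Hilbert analysis by two ordinary orthogonal polynomials and a finite-dimensional norm estimate. For bounded $r$ we recover their error $\OO(n^{-1/3})$. For unbounded $r$ we show that this error bound is in general false as stated, and that it holds once one explicit term is added.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mb M$ be a random $n\times n$ Hermitian matrix with law
\begin{equation}\label{model}
\frac1{Z_n}e^{-n\,\mathrm{Tr}(V(\mb M)-\mb A\mb M)}d\mb M,\qquad
\mb A=\mathrm{diag}(\underbrace{a,\dots,a}_r,\underbrace{0,\dots,0}_{n-r}),\qquad \kappa:=\frac rn .
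\end{equation}
When $\kappa\to0$ the source leaves the limiting density unchanged, but it produces outliers once $a$ passes a threshold. The statistics at the threshold were found by Baik, Ben Arous, and P\'ech\'e \cite{BBP} for sample covariance matrices, by P\'ech\'e \cite{P} for $V(z)=z^2/2$, and by Adler, Del\'epine, and van Moerbeke \cite{ADvM} for nonintersecting Brownian motions. In each case they are given by the \emph{$r$-Airy kernel}.

Bertola, Buckingham, Lee, and Pierce \cite{BBLP} obtained this kernel for general $V$ and slowly growing $r$. They carry out a steepest-descent analysis of a $3\times3$ Riemann-Hilbert problem. This requires a new local parametrix, its expansion to all orders for growing $r$, and a chain of Schlesinger transformations whose length is unbounded as $\gamma\to1/12$. Baik and Wang \cite{BW1,BW2} used ordinary orthogonal polynomials to treat a fixed number of distinct source eigenvalues.

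Here we treat the full range of \cite{BBLP} with ordinary orthogonal polynomials. The only asymptotic theory we quote is the classical one for the model \emph{without} a source.

\subsection{The kernel and its relation to ordinary orthogonal polynomials}

Let $\HH_k$ be the space of functions $p(z)e^{-nV(z)/2}$ with $\deg p<k$. Bleher and Kuijlaars \cite{BK} showed that the correlation kernel of \eqref{model}, normalized as in \cite{BBLP}, is $K_n(z,z')=\sum_{j<n}p_j(z)q_j(z')$, where $(p_j)$ and $(q_j)$ are biorthogonal bases of $\HH_n$ and $\HH_{n-r}+e^{naz}\HH_r$. We use only the consequence
\begin{equation}\label{repro}
K_n(\cdot,z')\in\HH_n,\qquad \int_\R K_n(z,z')q(z)\,dz=q(z')\quad\text{for all }q\in\HH_{n-r}+e^{naz}\HH_r .
\end{equation}

Baik \cite{B} wrote $K_n$ as a rank-$r$ perturbation of a Christoffel-Darboux kernel, and Gharakhloo, Kosmakov, and Miyahara \cite{GKM} recently generalized his formula by linear algebra. Both \cite{B} and \cite{BBLP} set this reduction aside for growing $r$. Two observations make it usable. First, the $r$ orthogonal polynomials in it can be replaced by the two of middle degree, with polynomial coefficients. Second, in the basis of derivatives of the Airy function, multiplication by the variable is a band matrix, so the perturbation is small in a weighted $\ell^1$ norm.

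We borrow several further ideas. The equilibrium measure of mass $1-\kappa/2$, the disk of radius of order $n^{-1/2}$, and the generalized Airy functions with their duals come from \cite{BBLP}. Moving the moment integrals onto Cauchy transforms is a device of \cite{BW1}. The finite-sum form \eqref{sum} of the limit goes back to \cite{BBP}.

\subsection{The critical regime}

For $\theta$ near $1$, let $\mu_\theta$ be the equilibrium probability measure of $V/\theta$, and let $\beta_\theta$ be the right endpoint of its support. Put
\begin{equation}
g_\theta(z):=\int\log(z-s)\,d\mu_\theta(s),\qquad
\varphi_\theta:=\frac{V}{2\theta}+\frac{\ell_\theta}2-g_\theta,\qquad
f_\theta:=\Big(\frac32\varphi_\theta\Big)^{2/3},
\end{equation}
where $\ell_\theta$ is fixed by $\varphi_\theta(\beta_\theta)=0$. The potential is \emph{regular} if the density of $\mu_1$ is positive inside its bands and vanishes like a square root at their ends, and $\mathrm{Re}\,\varphi_1>0$ on the rest of $\R$. By \cite[Theorem 1.3]{KM}, $V/\theta$ is then regular for $\theta$ near $1$, with the same number of bands and with endpoints analytic in $\theta$. The map $f_\theta$ is conformal near $\beta_\theta$ and depends analytically on $\theta$. Define
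\begin{equation}
\beta:=\beta_1,\quad c_1:=f_1'(\beta)>0,\quad a_c:=\tfrac12V'(\beta),\quad
\dot\beta:=\frac{d}{d\kappa}\beta_{1-\kappa/2}\Big|_{\kappa=0},\quad \delta:=c_1\dot\beta\kappa n^{2/3}.
\end{equation}
Following \cite{BBLP}, we say that the model is \emph{critical or near-critical} if $a=a_c+\OO(n^{-1/3})$ and
\begin{equation}\label{crit}
g_1(z)-V(z)+a_cz<g_1(\beta)-V(\beta)+a_c\beta\qquad\text{for all }z>\beta .
\end{equation}
Let $\tau$ be any real number with
\begin{equation}\label{tau}
\tau=n^{1/3}(a-a_c)/c_1+\OO(n^{-1/3}).
\end{equation}
This covers the definition in \cite[Section 2]{BBLP}, in which $a_c$ and $c_1$ are changed by $\OO(\kappa)$.

\subsection{Hypotheses and results}

We work in the critical or near-critical regime and assume:
\begin{itemize}
\item[(i)] $a>0$.
\item[(ii)] $1\le r=\OO(n^\gamma)$ with $0\le\gamma<1/12$.
\item[(iii)] $V$ is real analytic and regular, with any number of bands.
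\item[(iv)] $V(z)/\log(1+z^2)$ and $(V(z)-az)/\log(1+z^2)$ tend to $+\infty$ as $z\to\pm\infty$, for $a=a_c$ and for each $a=a(n)$.
\end{itemize}
The values of $a$ in (iv) have a largest element, so (iv) holds uniformly in $n$.

Let $\mathcal C$ run from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$. Let $\widetilde{\mathcal C}$ run from $\infty e^{\pi i/3}$ to $\infty e^{-\pi i/3}$, passing to the left of $-\tau$ and to the right of $\mathcal C$. The $r$-Airy kernel $\K_r$, a correction $\D_r$, and an amplitude $\E$ are
\begin{align}
\K_r(x,y)&:=\frac1{(2\pi i)^2}\int_{\widetilde{\mathcal C}}ds\int_{\mathcal C}dt\,
\frac{(t+\tau)^r}{(s+\tau)^r}\,e^{\frac13(s^3-t^3)+xt-ys}\,\frac1{t-s},\label{Kr}\\
\D_r(x,y)&:=\frac1{(2\pi i)^2}\int_{\widetilde{\mathcal C}}ds\int_{\mathcal C}dt\,
\frac{(t+\tau)^r}{(s+\tau)^r}\,e^{\frac13(s^3-t^3)+xt-ys}\Big(\frac{t^4-s^4}{t-s}-2r\Big),\label{Dr}\\
\E&:=\exp\big(-\tfrac12r^{1/3}(x-y)\big).
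\end{align}
We rescale the kernel by
\begin{equation}
z(\xi):=\beta+\frac{\xi+\delta}{c_1n^{2/3}},\qquad \widehat K_n(x,y):=\frac{K_n(z(x),z(y))}{c_1n^{2/3}}.
\end{equation}

\begin{thm}\label{main}
Under these hypotheses, uniformly for $x,y$ in a bounded subset of $\R$,
\begin{equation}\label{main1}
\widehat K_n(x,y)=\K_r(x,y)-\frac{b}{n^{1/3}}\D_r(x,y)+\OO\big(n^{-1/3}\E\big),\qquad b:=\frac{V''(\beta)}{4c_1^2}.
\end{equation}
Moreover $\D_r=\OO(r^{2/3}\E)$, so that
\begin{equation}\label{main2}
\widehat K_n(x,y)=\K_r(x,y)+\OO\big(r^{2/3}n^{-1/3}\E\big).
\end{equation}
The estimate \eqref{main2} also holds with $\delta$ replaced by $0$.
\end{thm}

\begin{remark}
The factor $\E$ is the amplitude of $\K_r$ itself. It is of order one for bounded $r$. For fixed $x\ne y$ and $r\to\infty$, Appendix \ref{app} gives
\begin{equation}\label{sine}
\K_r(x,y)=\E\bigg(e^{-\tau(x-y)/3}\,\frac{\sin\big(\frac{\sqrt3}2r^{1/3}(x-y)\big)}{\pi(x-y)}+o(1)\bigg),\qquad
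\K_r(x,x)\sim\frac{\sqrt3}{2\pi}r^{1/3}.
\end{equation}
Thus $\OO(n^{-1/3}\E)$ is a relative error $\OO(n^{-1/3})$, in a form that remains meaningful at the zeros of $\K_r$.
\end{remark}

\begin{remark}
Theorem 1 of \cite{BBLP} (we refer to the arXiv version) states that $\widehat K_n=\K_r\,(1+\OO(n^{-1/3}))$. Theorem \ref{main} gives this, in the sense just explained, if $r$ is bounded or $V''(\beta)=0$. In the remaining case we do not prove that statement, because it is false: Section \ref{sharp} exhibits a relative error of order at least $r^{1/3}n^{-1/3}$, already for the Gaussian potential. Formula \eqref{main1} supplies the missing term. Universality for all $\gamma<1/12$, and the bound $\OO(n^{\gamma-1/3})$ of \cite[Remark 1]{BBLP}, follow from \eqref{main2}.
\end{remark}

Throughout, $n$ is large, and $C,c>0$ denote constants independent of $n,r,x,y$. We write
\[
\e:=n^{-1/3},\qquad R:=n^{1/6},\qquad \sigma_3:=\mathrm{diag}(1,-1),\qquad \mb J:=\mat{0&1\\-1&0}.
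\]
By (ii), $r^2=o(R)$ and $r\log n=o(n^{1/4})$.

\section{Ordinary orthogonal polynomials in the local coordinate $\xi$}

Put $m:=n-\lceil r/2\rceil$ and $\theta:=m/n$. Then $\theta=1-\kappa/2+\OO(1/n)$, and hence
\begin{equation}\label{centre}
z(\xi)-\beta_\theta=\e^2\xi/c_1+\OO(1/n).
\end{equation}
Let $\pi_k$ be the monic orthogonal polynomials for $e^{-nV}$, and let $\mb X$ be the Fokas-Its-Kitaev matrix \cite{FIK} of degree $m$. It is analytic off $\R$, has determinant one, and satisfies
\[
\mb X_+=\mb X_-\mat{1&e^{-nV}\\0&1}\ \text{ on }\R,\qquad \mb X(z)=\big(\mb I+\OO(1/z)\big)z^{m\sigma_3}\ \text{ as }z\to\infty .
\]
Its first column is $(\pi_m,\ \mathrm{const}\cdot\pi_{m-1})^T$. The orthogonal projection onto $\HH_m$ has kernel
\begin{equation}\label{CD}
\frac{e^{-n(V(z)+V(z'))/2}}{2\pi i(z-z')}\big(\mb X(z')^{-1}\mb X(z)\big)_{21}.
\end{equation}
The Airy counterpart of $\mb X$, with columns $\psi$ and $\widetilde\psi$, is
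\[
\mb\Psi=(\psi,\widetilde\psi):=\mat{\Ai&\frac12(i\,\Bi\pm\Ai)\\[2pt]\Ai'&\frac12(i\,\Bi'\pm\Ai')}\quad\text{for }\pm\mathrm{Im}\,\xi>0,\qquad \det\mb\Psi=\frac i{2\pi}.
\]

\begin{prop}[Deift, Kriecherbauer, McLaughlin, Venakides, and Zhou \cite{DKMVZ}]\label{OP}
\leavevmode
\begin{itemize}
\item[(a)] In a fixed disk about $\beta$,
\[
e^{-m\ell_\theta\sigma_3/2}\,\mb X(z)\,e^{-nV(z)\sigma_3/2}=\sqrt{-2\pi i}\;\mb E(z)\,n^{\sigma_3/6}\,\mb\Psi\big(m^{2/3}f_\theta(z)\big),
\]
where $\mb E$ is holomorphic, $\det\mb E=1$, $\|\mb E\|\le C$, and $|E_{11}(\beta_\theta)|\ge c$.
\item[(b)] The first column of $e^{-m\ell_\theta\sigma_3/2}\,\mb X\,e^{-m(g_\theta-\ell_\theta/2)\sigma_3}$ is $\OO(n^{1/6})$ on $[\beta_\theta,\infty)$. Its second column is $\OO(n^{1/6})$ in the strip $0\le\mathrm{Re}\,z-\beta_\theta\le c$.
\end{itemize}
\end{prop}

This is the outcome of the steepest-descent analysis of \cite{DKMVZ} in the regular case, applied to $V/\theta$ with large parameter $m$. It is uniform in $\theta$ because, by the result of \cite{KM} quoted above and by (iv), the same disks and the same bounds on the jumps serve for all $\theta$ near $1$.

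For completeness, here is the reason for the lower bound on $E_{11}$. Up to a factor $\mb I+o(1)$, $\mb E$ equals $\mb E^0=\mb N\mb U f_\theta^{\sigma_3/4}$, where $\mb N$ is the outer parametrix and $\mb U$ is constant and invertible. By the jumps of $\mb N$, the function $q:=N_{11}N_{12}\prod_\alpha(z-\alpha)^{1/2}$, with $\alpha$ running over the endpoints, is a nonzero polynomial of degree at most the number of gaps. On the bands $(N_{11}N_{12})_+=|N_{11+}|^2$, so $q/i$ is real there and alternates in sign from band to band. Hence $q$ has one zero in each closed gap and no others. If $E^0_{11}(\beta_\theta)$ were zero, $q$ would vanish at $\beta_\theta$. The resulting bound is uniform because $\mb N$ depends continuously on the endpoints and the gap phases, which range over a compact set.

We now normalize $\mb X$. Let $\mb C$ be the lower triangular matrix for which $\mb C\mb E(\beta_\theta)$ is upper triangular with unit diagonal. It is bounded and has determinant one. With $z=z(\xi)$ and $H(z):=az-V(z)/2$, define
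\begin{gather}
\mb\Phi(\xi)=(\phi,\widetilde\phi):=\frac{n^{-\sigma_3/6}\,\mb C}{\sqrt{-2\pi i}}\;e^{-m\ell_\theta\sigma_3/2}\,\mb X(z)\,e^{-nV(z)\sigma_3/2},\\
W(\xi):=e^{\tau y+n(H(z)-H(z(y)))},\qquad h(\xi):=e^{-\tau\xi}W(\xi).
\end{gather}
Then $\det\mb\Phi=i/2\pi$ and $h(y)=1$. The potential cancels in the product $W\widetilde\phi$, which is therefore analytic in all of $\mathbb C\setminus\R$.

\begin{lemma}\label{local}
For $|\xi|\le R$ we have $\mb\Phi=\mb G\mb\Psi$, where $\mb G$ is holomorphic and $\det\mb G=1$. With $\varrho:=(1+|\xi|)^{1/2}$,
\begin{equation}\label{Gh}
\mb G(\xi)=\mb I+\e\mat{\OO(\varrho)&\OO(1)\\ \OO(\varrho^2)&\OO(\varrho)},\qquad
\log h(\xi)=-b\e\xi^2+\OO(\e\varrho^2).
\end{equation}
In particular $\mb G$ and $h$ are bounded for $|\xi|\le R$.
\end{lemma}

\begin{proof}
The estimate for $\mb G$ says that conjugation by $\mathrm{diag}(1,\varrho^{-1})$ turns it into $\mb I+\OO(\e\varrho)$. This property is preserved under the product of two matrices. By \eqref{centre} and the choice of $\mb C$, it holds for $n^{-\sigma_3/6}\mb C\mb E(z)n^{\sigma_3/6}$.

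Also by \eqref{centre}, $\zeta:=m^{2/3}f_\theta(z)=(\xi+\OO(\e))(1+\OO(\kappa+\e^2\varrho^2))=\xi+\OO(\e)$. The points $\zeta$ and $\xi$ lie in the same half-plane. So $\mb\Psi(\zeta)\mb\Psi(\xi)^{-1}$ is the propagator from $\xi$ to $\zeta$ of the system $\mb\Psi'(s)=\left(\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right)\mb\Psi(s)$. After the conjugation the coefficient matrix is $\OO(\varrho)$, so the propagator has the property too. Their product is $\mb G$.

The estimate for $h$ is Taylor's formula at $z(0)$, where $H'=c_1\e\tau+\OO(\e^2)$ by \eqref{tau} and $H''=-\frac12V''(\beta)+\OO(\kappa)$.
\end{proof}

Fix a constant $\xi_0\ge|y|+1$. Let $\Sigma$ be the union of the half-line $[\xi_0,\infty)$ and the vertical line $\xi_0+i\R$.

\begin{lemma}\label{tail}
Let $\xi\in\Sigma$ and $|\xi-y|\ge R/4$. Then $|W\phi|$ on the half-line, and $|W\widetilde\phi|$ on the vertical line, are at most $(2+|z(\xi)|)^{-cn^{1/4}}$.
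\end{lemma}

\begin{proof}
By Proposition \ref{OP}(b), the two quantities are at most $Cn^{1/3}|e^{F_-}|$ and $Cn^{1/3}|e^{F_+}|$, where $F_\pm:=\pm m\varphi_\theta+n(H-H(\beta_\theta))$.

On the half-line, $t:=z-\beta_\theta\ge cn^{-1/2}$. For $t$ below a small constant,
\[
F_-\le-cnt^{3/2}+Cn^{2/3}t+Cnt^2\le-c'n^{1/4}.
\]
On compact subsets of $(\beta,\infty)$, $F_-/n$ converges uniformly to a function that is negative by \eqref{crit}. For large $z$, (iv) gives $F_-\le-n\log(2+z)$.

On the vertical line, write $z=z_0+it$ with $z_0=z(\xi_0)$ and $|t|\ge cn^{-1/2}$. Since $F_+=naz-mg_\theta+\mathrm{const}$ and $F_+(z_0)=\OO(1)$,
\[
\mathrm{Re}\,F_+(z)=\OO(1)-\frac m2\int\log\Big(1+\frac{t^2}{(z_0-s)^2}\Big)d\mu_\theta(s).
\]
For $|t|\le1$ the integral is at least $c\mu_\theta([z_0-|t|,z_0])\ge c|t|^{3/2}\ge cn^{-3/4}$. For $|t|\ge1$ it is at least $c\log(2+|t|)$.
\end{proof}

\section{Initial analysis of the kernel: $r$ moment conditions}

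Order the polynomial vectors by the monomial basis $\mb m_{2l}:=(\xi^l,0)^T$, $\mb m_{2l+1}:=(0,\xi^l)^T$. Let $\V_k:=\mathrm{span}\{\mb m_j:j<k\}$.

\begin{lemma}\label{reduce}
There is a $\mb p\in\V_r$, depending on $y$, such that
\begin{equation}\label{w}
\widehat K_n(\xi,y)=\phi(\xi)^T\mb w(\xi),\qquad \mb w(\xi):=\frac{\mb J\phi(y)}{\xi-y}+\mb p(\xi).
\end{equation}
\end{lemma}

\begin{proof}
After rescaling, the kernel \eqref{CD} becomes $\phi(\xi)^T\mb J\phi(y)/(\xi-y)$. Both it and $K_n$ reproduce $\HH_{n-r}$, so their difference lies in $\HH_n\ominus\HH_{n-r}$ as a function of the first variable. This is an $r$-dimensional space of weighted quasi-orthogonal polynomials (cf.\ \cite{Ch}).

Since $\mb C$ is lower triangular, the functions $\phi^T\mb p$ with $\mb p\in\V_r$ are exactly
\[
(p\,\pi_m+q\,\pi_{m-1})e^{-nV/2},\qquad \deg p<\lceil r/2\rceil,\quad\deg q<\lfloor r/2\rfloor .
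\]
They belong to $\HH_n$. They are orthogonal to $\HH_{n-r}$, by a count of degrees using $n-r=m-\lfloor r/2\rfloor$. They form an $r$-dimensional space because $\pi_m$ and $\pi_{m-1}$ are coprime. So they fill $\HH_n\ominus\HH_{n-r}$.
\end{proof}

The remaining conditions in \eqref{repro} determine $\mb p$. We move them to $\Sigma$, where the integrands decay. For a vector function $\mb f$ put
\[
\mathcal L_\Phi(\mb f):=\int_{\xi_0}^\infty\phi^T\mb f\,d\xi-\int_{\xi_0-i\infty}^{\xi_0+i\infty}\widetilde\phi^{\,T}\mb f\,d\xi,
\]
and define $\mathcal L_\Psi$ in the same way. Let $\chi=WU$, where $U$ is a polynomial of degree less than $r$. We claim that
\begin{equation}\label{rotate}
\int_\R\chi\,\phi^T\mb w\,d\xi-\chi(y)=\mathcal L_\Phi(\chi\mb w).
\end{equation}
To see this, write $\phi=\widetilde\phi_+-\widetilde\phi_-$ on $(-\infty,\xi_0)$ and rotate the two principal-value integrals onto the two halves of the vertical line. The arcs at infinity do not contribute, since $a>0$ gives $W\widetilde\phi=\OO(|\xi|^{-m})$ to the left of the line. The two half-residues at $y$ add up to $2\pi i\,\chi(y)\,\widetilde\phi_\pm(y)^T\mb J\phi(y)=-2\pi i\,\chi(y)\det\mb\Phi=\chi(y)$. This proves \eqref{rotate}. By \eqref{repro}, we conclude that
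\begin{equation}\label{moment}
\mathcal L_\Phi(WU\mb w)=0\qquad\text{whenever }\deg U<r .
\end{equation}

\section{The local model near $z=\beta$}

\subsection{Generalized Airy functions}

Define
\[
A_j(x):=\frac1{2\pi i}\int_{\mathcal C}(t+\tau)^je^{xt-t^3/3}dt\quad(j\ge0),\qquad
B_j(y):=\frac1{2\pi i}\int_{\widetilde{\mathcal C}}\frac{e^{s^3/3-ys}}{(s+\tau)^{j+1}}ds\quad(j\in\mathbb Z).
\]
Then $A_j=(\partial+\tau)^j\Ai$, $B_{-1}=-\Ai$, and $B_{-2}=\Ai'-\tau\Ai$. In products, $A_j$ is evaluated at $x$ and $B_j$ at $y$. Integration by parts gives
\begin{equation}\label{rec}
\begin{aligned}
xA_j&=A_{j+2}-2\tau A_{j+1}+\tau^2A_j-jA_{j-1},\\
yB_j&=B_{j-2}-2\tau B_{j-1}+\tau^2B_j-(j+1)B_{j+1}.
\end{aligned}
\end{equation}
The kernel $\K_0(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt=\psi(x)^T\mb J\psi(y)/(x-y)$ is the Airy kernel. Summing a geometric progression in \eqref{Kr}, and expanding $t^4-s^4$ about $-\tau$ in \eqref{Dr}, we get
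\begin{align}
\K_r&=\K_0+\sum_{j=0}^{r-1}A_jB_j,\label{sum}\\
\D_r&=\sum_{k=1}^4\binom4k(-\tau)^{4-k}\sum_{l=1}^kA_{r+k-l}B_{r-l}-2rA_rB_{r-1}.\label{Dsum}
\end{align}
By \eqref{rec}, the sum \eqref{sum} telescopes after multiplication by $x-y$:
\begin{equation}\label{CDr}
(x-y)\K_r=A_{r+1}B_{r-1}+A_rB_{r-2}-2\tau A_rB_{r-1}+rA_{r-1}B_r .
\end{equation}
We need only upper bounds for these functions. The following one is proved in Appendix \ref{app}.

\begin{prop}\label{size}
Let $L:=250r$ and $\lambda:=C_1r^{1/3}$, where $C_1$ is a sufficiently large constant. There are $\mathfrak a,\mathfrak b>0$ with $\mathfrak a\mathfrak b\le C\E/\lambda$ such that
\[
|A_{r+k}(x)|\le\mathfrak a\,(\lambda/2)^k,\qquad |B_{r-1-k}(y)|\le\mathfrak b\,(\lambda/2)^k,\qquad -1\le k\le L .
\]
\end{prop}

Together with \eqref{Dsum}, \eqref{CDr}, and \eqref{Kr}, this gives
\begin{equation}\label{sizes}
\D_r=\OO(r^{2/3}\E),\qquad (x-y)\K_r=\OO(\E),\qquad (\partial_x+\partial_y)\K_r=A_rB_{r-1}=\OO(r^{-1/3}\E).
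\end{equation}

\subsection{The Airy basis and its dual}

Define polynomial vectors $\mb e_j$ by $A_j=\psi^T\mb e_j$. They are unique because $\Ai'/\Ai$ is not rational. We have $\mb e_0=\mb m_0$ and
\begin{equation}\label{erec}
\mb e_{j+1}=\mathsf S\mb e_j+\tau\mb e_j+\mb e_j',\qquad
\xi\mb e_j=\mb e_{j+2}-2\tau\mb e_{j+1}+\tau^2\mb e_j-j\mb e_{j-1},
\end{equation}
where $\mathsf S$ is the shift $\mb m_j\mapsto\mb m_{j+1}$. Hence $\mb e_0,\dots,\mb e_{k-1}$ is a basis of $\V_k$. Formula \eqref{sum} now takes the same form as \eqref{w}:
\begin{equation}\label{w0}
\K_r(\xi,y)=\psi(\xi)^T(\mb w_0+\mb p_0),\qquad \mb w_0:=\frac{\mb J\psi(y)}{\xi-y},\qquad \mb p_0:=\sum_{j=0}^{r-1}B_j(y)\mb e_j .
\end{equation}

Let $U_k(\xi)$ be the $k$th Taylor coefficient of $e^{s^3/3-(s+\tau)\xi}$ at $s=-\tau$. It is a polynomial of degree $k$, and $|U_k(\xi)|\le C(1+|\xi|)^k$. Put
\[
\Lambda_k(\mb f):=\mathcal L_\Psi(e^{\tau\xi}U_k\mb f).
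\]
These integrals converge for $\mb f$ of polynomial growth, since $\psi$ and $\widetilde\psi$ are $\OO(e^{-c|\xi|^{3/2}})$ on their respective parts of $\Sigma$.

\begin{lemma}\label{dual}
For $j,k\ge0$ we have $\Lambda_k(\mb e_j)=\delta_{jk}$, $\Lambda_k(\mb w_0)=-B_k(y)$, and $|B_k(y)|\le C$.
\end{lemma}

\begin{proof}
The number $\Lambda_k(\mb f)$ is the $k$th Taylor coefficient at $s=-\tau$ of the entire function $e^{s^3/3}\mathcal L_\Psi(e^{-s\xi}\mb f)$. We compute this function for $s<0$. The proof of \eqref{rotate} applies to $\mb\Psi$ with $\chi=e^{-s\xi}$, and the term $\chi(y)$ is absent when there is no pole. Since $\int_\R\Ai(\xi)e^{-s\xi}d\xi=e^{-s^3/3}$, we find
\[
e^{s^3/3}\mathcal L_\Psi(e^{-s\xi}\mb e_j)=(s+\tau)^j,\qquad
-e^{s^3/3}\mathcal L_\Psi(e^{-s\xi}\mb w_0)=e^{s^3/3-sy}-\int_0^\infty\Ai(y+t)e^{st}dt .
\]
In the definition of $B_k$, move $\widetilde{\mathcal C}$ to the right of $-\tau$ and then insert $(s+\tau)^{-k-1}=\int_0^\infty t^ke^{-(s+\tau)t}dt/k!$. The residue and the remaining integral are the $k$th Taylor coefficients of the two terms on the right of the last formula. Cauchy's estimate on $|s+\tau|=1$ then bounds $B_k$.
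\end{proof}

\section{The error estimates}

\subsection{Reduction to polynomials}

Let $\widehat{\mb G}$ and $\widehat h$ be the Taylor polynomials of $\mb G$ and $h$ at $y$ of degree $d:=60r$. Since $\mb G^T\mb J\mb G=\mb J$, we have $\mb G(y)^T\mb J\phi(y)=\mb J\psi(y)$. Also $h(y)=1$. The poles therefore cancel in
\begin{align}
\mb v&:=\widehat{\mb G}^T\mb w-\mb w_0=\widehat{\mb G}^T\mb p+\frac{\widehat{\mb G}^T-\mb G(y)^T}{\xi-y}\,\mb J\phi(y),\label{v}\\
\mb u&:=\widehat h\,\widehat{\mb G}^T\mb w-\mb w_0=\widehat h\,\mb v+\frac{\widehat h-1}{\xi-y}\,\mb J\psi(y).\label{u}
\end{align}
Both vectors lie in $\V_L$. Let $\PP$ and $\QQ$ be the complementary projections onto $\mathrm{span}\{\mb e_j:j<r\}$ and $\mathrm{span}\{\mb e_j:j\ge r\}$. The next lemma says that the moment conditions fix $\PP\mb u$, up to a negligible error.

\begin{lemma}\label{trunc}
Let $S$ be one plus the sum of the moduli of the monomial coefficients of $\mb p$. Then
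\begin{gather}
\PP\mb u=\mb p_0+\sum_{k<r}\eta_k\mb e_k,\qquad|\eta_k|\le n^{-4r}S,\label{Pu}\\
\big|h(x)\widehat K_n(x,y)-\K_0(x,y)-\psi(x)^T\mb u(x)\big|\le n^{-4r}S.\label{eval}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mb\Delta:=h\mb G^T-\widehat h\widehat{\mb G}^T$. By Lemma \ref{local} and Cauchy's estimates,
\[
\|\mb\Delta(\xi)\|\le C\big(2|\xi-y|/R\big)^{d+1}\qquad\text{for }|\xi-y|\le R/4 .
\]
The left side of \eqref{eval} equals $|\psi^T\mb\Delta\mb w|(x)$, which is at most $C^rR^{-d-1}S$. This proves \eqref{eval}.

By Lemma \ref{dual} and \eqref{moment},
\[
\eta_k=\Lambda_k(\mb w_0+\mb u)=\mathcal L_\Psi\big(e^{\tau\xi}U_k\widehat h\widehat{\mb G}^T\mb w\big)-\mathcal L_\Phi\big(WU_k\mb w\big).
\]
On $\Sigma$ we have $|U_k\mb w|\le CS(1+|\xi|)^{2r}$ and $\|\widehat h\widehat{\mb G}\|\le C^r(1+|\xi|)^{2d}$. The parts of the two integrals with $|\xi-y|\ge R/4$ are thus at most $Se^{-cn^{1/4}}$. Here we use the decay of $\mb\Psi$, Lemma \ref{tail}, and $r\log n=o(n^{1/4})$. On the rest of $\Sigma$ the two integrands differ only through $\mb\Delta$, and the contribution is at most
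\[
\frac{C^rS}{R^{d+1}}\int_0^\infty e^{-ct^{3/2}}(1+t)^{2r+d+1}dt\le\frac{C^rS\,r^{2r+d+1}}{R^{d+1}}\le C^rS\,n^{(2r-d)/12},
\]
since $r\le n^{1/12}$. As $(d-2r)/12>4.8\,r$, this proves \eqref{Pu}.
\end{proof}

\subsection{Weighted norms}

It remains to estimate $\QQ\mb u$. For $\nu\ge1$ put
\[
\Big\|\sum f_j\mb e_j\Big\|_\nu:=\sum|f_j|\nu^{j-r},\qquad \Big|\sum f_j\mb m_j\Big|_\nu:=\sum|f_j|\nu^{j-r}.
\]
We treat the scalar factor $h$ with the weight $\lambda=C_1r^{1/3}$. We treat the matrix factor $\mb G$ with a larger weight $\nu:=C_2r$, for which the two bases are interchangeable. The constants are chosen so that $\lambda^3\ge L$, $\nu\ge\lambda$, $\nu^2\ge|y|$, and $\nu\ge3(|\tau|+1)L$.

\begin{lemma}\label{norms}
For $\mb f\in\V_L$:
\begin{itemize}
\item[(a)] $\|(\xi-y)\mb f\|_\lambda\le C_0\lambda^2\|\mb f\|_\lambda$ and $|(\xi-y)\mb f|_\nu\le2\nu^2|\mb f|_\nu$, with $C_0$ a constant;
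\item[(b)] $\frac12\|\mb f\|_\nu\le|\mb f|_\nu\le\frac32\|\mb f\|_\nu$;
\item[(c)] $\|\QQ\mb f\|_\lambda\le\|\QQ\mb f\|_\nu$ and $\nu\|\PP\mb f\|_\nu\le\lambda\|\PP\mb f\|_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{erec} with $j\le\lambda^3$, and from $\xi\mb m_j=\mb m_{j+2}$. For (b), note that $\mathsf S$ multiplies $|\cdot|_\nu$ by $\nu$, while differentiation has norm at most $L/\nu^2\le1$ on $\V_L$. So for $j\le L$, \eqref{erec} gives
\[
|\mb e_j-\mb m_j|_\nu\le\nu^{-r}\big((\nu+|\tau|+1)^j-\nu^j\big)\le(e^{1/3}-1)\nu^{j-r}\le\tfrac12\nu^{j-r}.
\]
Part (c) holds term by term.
\end{proof}

We use (a) through the following consequence of Cauchy's estimates. Suppose that multiplication by $\xi-y$ has norm at most $T$, and that $F$ is holomorphic with $|F|\le M$ for $|\xi-y|\le2T$. Then multiplication by any Taylor polynomial of $F$ at $y$ has norm at most $2M$, as long as the product stays in $\V_L$. Since $r^2=o(R)$, the disks needed below lie inside $|\xi|\le R$.

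\begin{prop}\label{key}
Let $N:=\|\mb p_0\|_\lambda+\lambda^{1-r}$. Then $S\le2n^rN$ and
\[
\big\|\QQ\mb u+b\e\,\QQ(\xi^2\mb p_0)\big\|_\lambda\le C\e\lambda^2N .
\]
\end{prop}

\begin{proof}
Put $X:=\|\PP\mb v\|_\lambda+\lambda^{1-r}$.

\emph{The factor $\mb G$.} In $|\cdot|_\nu$, the maps $(p,q)\mapsto(q,0)$ and $(p,q)\mapsto(0,p)$ have norms $1/\nu$ and $\nu$. Apply \eqref{Gh} on $|\xi-y|\le4\nu^2$. It shows that $\widehat{\mb G}^T-\mb I$ has norm $\OO(\e\nu)$ and that the difference quotient in \eqref{v} has norm $\OO(\e/\nu)$. Also $|\mb J\phi(y)|_\nu\le C\nu^{1-r}$. By Lemma \ref{norms}(b),
\[
\|\mb v-\mb p\|_\nu\le C\e\big(\nu\|\mb p\|_\nu+\nu^{-r}\big).
\]
Since $\PP\mb p=\mb p$ and $\e\nu\to0$, this gives $\|\mb p\|_\nu\le2\|\PP\mb v\|_\nu+\nu^{-r}$. By Lemma \ref{norms}(c), $\nu\|\mb p\|_\nu\le2\lambda X$. Since $\QQ\mb p=0$, we obtain
\begin{equation}\label{step1}
\|\QQ\mb v\|_\lambda\le\|\mb v-\mb p\|_\nu\le C\e\lambda X,\qquad S\le1+\nu^r|\mb p|_\nu\le n^rX .
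\end{equation}
In particular $\|\mb v\|_\lambda\le2X$.

\emph{The factor $h$.} Since $\e\lambda^6\to0$, \eqref{Gh} shows that $h-1+b\e\xi^2$ and $(h-1)/(\xi-y)$ are both $\OO(\e\lambda^2)$ for $|\xi-y|\le2C_0\lambda^2$. Also $\|\mb J\psi(y)\|_\lambda\le C\lambda^{1-r}$. So \eqref{u} gives
\begin{equation}\label{step2}
\|\mb u-\mb v+b\e\xi^2\mb v\|_\lambda\le C\e\lambda^2X,\qquad\text{and hence}\qquad\|\mb u-\mb v\|_\lambda\le C\e\lambda^4X .
\end{equation}

\emph{Conclusion.} By \eqref{Pu} and \eqref{step1}, $\|\PP\mb u-\mb p_0\|_\lambda\le n^{-3r}X$. Writing $\mb v-\mb p_0=\QQ\mb v+\PP(\mb v-\mb u)+(\PP\mb u-\mb p_0)$, we get
\[
\|\mb v-\mb p_0\|_\lambda\le C\e\lambda^4X .
\]
Since $\e\lambda^4\to0$, it follows that $X\le2N$. Now apply $\QQ$ in the first estimate of \eqref{step2}. Dropping $\QQ\mb v$ costs $C\e\lambda N$, and replacing $\xi^2\mb v$ by $\xi^2\mb p_0$ costs $C\e^2\lambda^8N$. Both are at most $C\e\lambda^2N$.
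\end{proof}

\section{The kernel near the critical endpoint}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
We first bound $N$ in two ways. Lemma \ref{dual} gives $N\le C$, and so $S\le Cn^r$. Proposition \ref{size} gives $\|\mb p_0\|_\lambda\le2\mathfrak b/\lambda$. Since $\Ai$ and $\Ai'$ have no common zero, it also gives
\[
c\le|B_{-1}(y)|+|B_{-2}(y)|\le2\mathfrak b\,(\lambda/2)^{r+1}.
\]
Thus $\lambda^{1-r}\le C\mathfrak b\lambda^22^{-r}\le C\mathfrak b/\lambda$, and $N\le C\mathfrak b/\lambda$.

Next, $|A_k(x)|\le Ck!\le Cn^r$ for $k<r$, by Cauchy's estimate for $e^{\tau x}\Ai(x)$. Lemma \ref{trunc} and \eqref{w0} therefore yield
\[
h(x)\widehat K_n(x,y)=\K_r(x,y)+\psi(x)^T\QQ\mb u(x)+\OO(n^{-r}).
\]
Here $n^{-r}=\OO(\e\E)$, because $\E\ge e^{-Cr}$. By Proposition \ref{size}, $|\psi(x)^T\QQ\mb f(x)|\le\mathfrak a\|\QQ\mb f\|_\lambda$ for every $\mb f\in\V_L$. Since $\mathfrak a\,\e\lambda^2N\le C\e\lambda\,\mathfrak a\mathfrak b\le C\e\E$, Proposition \ref{key} gives
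\begin{equation}\label{almost}
h(x)\widehat K_n(x,y)=\K_r(x,y)-b\e\,\psi(x)^T\QQ(\xi^2\mb p_0)(x)+\OO(\e\E).
\end{equation}
Applying \eqref{erec} twice, we find
\[
\xi^2\mb e_j=\mb e_{j+4}-4\tau\mb e_{j+3}+6\tau^2\mb e_{j+2}-(4\tau^3+2j+2)\mb e_{j+1}\pmod{\V_{j+1}}.
\]
Comparison with \eqref{Dsum} shows that $\psi(x)^T\QQ(\xi^2\mb p_0)(x)=\D_r(x,y)$ for $r\ge4$. For $r\le3$ both sides are $\OO(\E)$.

Finally, $h(x)^{-1}=1+\OO(\e|x-y|)$ by \eqref{Gh} and $h(y)=1$. By the first two bounds in \eqref{sizes}, dividing \eqref{almost} by $h(x)$ changes its right side by $\OO(\e\E)$. This proves \eqref{main1} and \eqref{main2}. Omitting the drift shifts $x$ and $y$ by the same amount $\delta=\OO(r\e)$. By the third bound in \eqref{sizes}, this changes $\K_r$ by $\OO(r^{2/3}\e\E)$.
\end{proof}

\subsection{Comparison with the error term in \cite{BBLP}}\label{sharp}

\begin{prop}
Let $V''(\beta)\ne0$ and $\tau=0$, and let $r\to\infty$ with $r\equiv1\pmod3$. Under the hypotheses of Theorem \ref{main},
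\[
|\widehat K_n(0,0)-\K_r(0,0)|\ge c\,r^{2/3}n^{-1/3},\qquad |\K_r(0,0)|\le Cr^{1/3}.
\]
Hence the relative error is not $\OO(n^{-1/3})$, and \eqref{main2} is sharp.
\end{prop}

\begin{proof}
At $x=y=\tau=0$ the relations \eqref{rec} read $A_2=0$, $A_{j+3}=(j+1)A_j$, and $B_j=(j+3)B_{j+3}$. So $A_{j+3}B_{j+3}=\frac{j+1}{j+3}A_jB_j$ and $A_jB_j=\OO(j^{-2/3})$. The bound on $\K_r(0,0)$ follows from \eqref{sum}. By \eqref{Dsum},
\[
\D_r(0,0)=A_{r+3}B_{r-1}+A_{r+2}B_{r-2}+A_{r+1}B_{r-3}+A_rB_{r-4}-2rA_rB_{r-1}.
\]
The first, fourth, and fifth terms cancel. For $r=3k+1$ the third term vanishes, and
\[
\D_r(0,0)=rA_{3k}B_{3k-1}=-r\,\Ai(0)^2\prod_{l=0}^{k-1}\frac{3l+1}{3l+2}.
\]
The product is of exact order $r^{-1/3}$. Now apply \eqref{main1}.
\end{proof}

\begin{remark}
The Gaussian case offers a consistency check, which is not used above. For $V(z)=z^2/2$ we have $c_1=1$, $b=1/4$, and $\delta=-r\e/2$. Up to a conjugation factor $1+\OO(\e|x-y|)$, the exact double integral of Br\'ezin and Hikami \cite{BH} has the integrand of \eqref{Kr} multiplied by $e^{F(t)-F(s)}$, where
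\[
F(t)=(n-r)\log(1-\e t)+n\e t+\tfrac12n\e^2t^2+\tfrac13t^3+\delta t=-\tfrac14\e\,(t^4-2rt)+\cdots .
\]
The first-order term is $-\frac14\e\D_r$, in agreement with \eqref{main1}.
\end{remark}

\appendix
\section{The generalized Airy functions for large $r$}\label{app}

\subsection{Proof of Proposition \ref{size}}

It suffices to treat $k=-1,0,1$. Indeed, if $C_1$ is large then $2|\tau|\,(2/\lambda)+(|x|+|y|+\tau^2)(2/\lambda)^2+2L\,(2/\lambda)^3\le1$, and \eqref{rec} gives the other values of $k$ by induction. We may also assume that $r$ is large, since otherwise $\mathfrak a$ and $\mathfrak b$ can be taken constant.

Put $\rho:=r^{1/3}$, $\omega:=e^{2\pi i/3}$, and
\[
S_x(u):=\log u-\tfrac13(u-\tau/\rho)^3+x\rho^{-2}(u-\tau/\rho).
\]
The substitutions $t+\tau=\rho u$ and $s+\tau=\rho u$ give
\[
A_{r+k}(x)=\frac{\rho^{k+1+r}}{2\pi i}\int u^ke^{rS_x(u)}du,\qquad
B_{r-1-k}(y)=\frac{\rho^{k+1-r}}{2\pi i}\int u^ke^{-rS_y(u)}du .
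\]
The phase is a perturbation of $\log u-u^3/3$ by a real quadratic polynomial with coefficients $\OO(1/\rho)$. It has simple saddle points $u_x=\omega+\frac{2\tau}{3\rho}+\OO(\rho^{-2})$ and $\overline{u_x}$. Put $\Theta(x):=rS_x(u_x)$.

For $A$, integrate along the rays from $0$ through $u_x$ and $\overline{u_x}$. The function $t\mapsto\mathrm{Re}\,S_x(tu_x)$ is critical at $t=1$, and its second derivative is $-t^{-2}-2t+o(1)(1+t)\le-2$. At the origin, the factor $u^r$ absorbs $u^{-1}$.

For $B$, integrate along the arc $|u|=|u_y|$, $\pi/3\le\arg u\le5\pi/3$, continued outward along the rays $\arg u=\pm\pi/3$. On the arc, $-\mathrm{Re}\,S_y$ is $C^2$-close to $\frac13\cos(3\arg u)$, so it has nondegenerate maxima at $u_y$ and $\overline{u_y}$. On the rays it is at most $-|u|^3/4$.

In both cases the exponent falls off at least quadratically from its value at the saddle points. The required bounds therefore hold with
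\[
\mathfrak a=C\rho^{1+r}r^{-1/2}|e^{\Theta(x)}|,\qquad \mathfrak b=C\rho^{1-r}r^{-1/2}|e^{-\Theta(y)}|.
\]
Finally,
\begin{equation}\label{Theta}
\Theta'(x)=\rho u_x-\tau=\rho\omega-\tau/3+\OO(1/\rho).
\end{equation}
Since $\mathrm{Re}\,\omega=-1/2$, we get $|e^{\Theta(x)-\Theta(y)}|\le C\E$ and $\mathfrak a\mathfrak b\le C\E/\rho$.\qed

\subsection{The leading-order terms}

For fixed $k$, Laplace's method on the same contours gives
\[
A_{r+k}=\sqrt{\tfrac2{3\pi r}}\,\rho^{k+1+r}\,\mathrm{Im}\big[(\omega^{k+1}+o(1))e^{\Theta(x)}\big],\qquad
B_{r-1-k}=\sqrt{\tfrac2{3\pi r}}\,\rho^{k+1-r}\,\mathrm{Re}\big[(\omega^{k+1}+o(1))e^{-\Theta(y)}\big].
\]
Insert these in \eqref{CDr}. The terms pairing conjugate saddle points cancel because $1+\omega+\omega^2=0$. What remains is $(x-y)\K_r=\pi^{-1}\mathrm{Im}\,e^{\Theta(x)-\Theta(y)}+o(\E)$, which by \eqref{Theta} is the first formula in \eqref{sine}. The second follows in the same way after differentiating \eqref{CDr} in $x$, using $A_j'=A_{j+1}-\tau A_j$.

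\end{document}
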